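# ON THE CONSTANTS OF LOWEST DEGREE IN q-ALGEBRAS

Claude

*Autonomous unpublished manuscript*

*ABSTRACT.* Frønsdal classified the constants of a free algebra with q-differential structure in any multidegree below which there are none. They lie in the span of the iterated q-commutators that begin with any one prescribed generator, and they form a space whose dimension is found by counting cyclic orbits. We give a short proof of both statements. A constant is linearized once, in one generator, and the new letter is commuted to the right. The coefficients that appear on its left are killed by all the differential operators, so they are scalars. This expands the constant explicitly in iterated commutators, and the dimension follows by comparing two kernels. The proof uses no coproduct, no determinant, no Lyndon words and no reduction to the multilinear case.

## 1. Introduction.

The quantum Serre relations can be recognized without mention of the Cartan subalgebra: they are polynomials in the positive generators that are killed by certain twisted derivations. When the twisting is allowed to be arbitrary one arrives at the q-algebras of [FG] and [F], also known as Nichols algebras of diagonal type. Their relations are not known in general. Those that appear first are described by a theorem of Frønsdal, which is the subject of this paper.

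Let $\mathcal B$ be the free unital $\mathbf C$-algebra on $e_1,\dots,e_k$, and fix non-zero complex numbers $q_{il}$. Linear operators $\partial_1,\dots,\partial_k$ are defined by $\partial_i1=0$ and
$$
\partial_i(e_lx)=\delta_{il}\,x+q_{il}\,e_l\,\partial_ix. \tag{1.1}
$$
A *constant* is a polynomial without scalar term that is killed by every $\partial_i$. "No constants" means none but zero.

Fix a set with repetitions $Q=1^{n_1}\cdots k^{n_k}$, with all $n_j\ge1$ and $n=\sum n_j\ge2$. Let $\hat Q$ be the set of distinct words obtained by ordering $Q$. For a word $w=i_1\dots i_p$ write $e_w=e_{i_1}\cdots e_{i_p}$, and let $\mathcal B_Q$ be the span of the $e_w$, $w\in\hat Q$. Removing one copy of $j$ from $Q$ leaves $Q_j$. The problem is to find the space $\mathcal K_Q$ of constants in $\mathcal B_Q$ under the following stipulation.

> **(S)** *If $Q'$ is a proper subset of $Q$, then $\mathcal B_{Q'}$ contains no constants.*

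*Relation to other work.*

The case without repetitions was settled by Frønsdal and Galindo [FG] and by Kharchenko [Kh2]. The general theorem is in [F]. Its proof there has three stages: an analysis of orbits in the multilinear case, a transfer to general $Q$ by complete linearization, and the construction of a basis of Lyndon type.

Heckenberger and Zheng [HZ] obtain the dimension formula by another method. They compute the determinant of a shuffle operator over a polynomial ring, use an inequality for numbers of Lyndon words, and prove upper and lower bounds for the kernel separately. Our Eq. (3.2) is a form of the identity on which their work rests. It is also Eq. (2.10) of [F], and a variant goes back to [DKKT].

Our expansion (1.2) is a q-analogue of the Dynkin–Specht–Wever formula for Lie polynomials [R], with the degree in one generator in place of the total degree; see [MP] for classical variants of this kind. Fang [Fa] proved the total degree version for primitive elements of a braided tensor algebra, by convolution. To reach (1.2) that way one would set up the braided Hopf structure, refine his identity, and show that the constants are primitive. None of these steps is needed here.

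The two tools that we do use are borrowed. Linearization, and the expression of skew-primitive elements by iterated commutators, appear in the work of Kharchenko [Kh1]. The triangular basis in 3.1.1 is the simplest case of Lazard elimination [R]. Our contribution is the observation that one partial linearization, expanded in this basis, turns (S) directly into the theorem. No result of the papers quoted is assumed.

*Summary and results.*

Section 2 recalls from [F] the iterated commutators $X^w$, the set $\hat A_Q$ of simple commutators, and the numbers $\chi,\chi_j$ of singular orbits. Put $\hat X^j=\{X^{jw};\ w\in\hat Q_j\}$. In Section 3 we prove the following, under (S).

> *Every constant $C=\sum_{w\in\hat Q}C(w)e_w$ satisfies, for each $j$,*
> $$
> n_j\,C=\sum_{w\in\hat Q_j}C(jw)\,X^{jw}. \tag{1.2}
> $$
> *Hence $\mathcal K_Q\subset\mathbf C\hat X^j\subset\mathbf C\hat A_Q$ for every $j$, and $\mathcal K_Q=\mathbf C\hat X^i\cap\mathbf C\hat X^j$ for $i\ne j$. Furthermore,*
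> $$
> \dim\mathcal K_Q=\sum_{j=1}^k\chi_j-\chi. \tag{1.3}
> $$

This comprises Theorem 2.2.4, Theorem 3.2.4 and Eq. (3.7) of [F]. (The intersection is misprinted there as a union.)

The stipulation (S) is the one made in the introduction of [F]. In the body of that paper constants are excluded only from the spaces $\mathcal B_{Q_j}$. Section 4 shows that this comes to the same thing when $k\ge2$, and treats $k=1$ by hand.

## 2. Commutators and cyclic orbits.

*2.1. Commutators.*

*2.1.1. Simple commutators.* If $u$ is homogeneous, of degree $m_l$ in each $e_l$, set
$$
a(u,i)=\prod_l q_{il}^{\,m_l},\qquad [u,e_i]=ue_i-a(u,i)\,e_iu .
$$
Let $\hat A_Q=\{[e_w,e_i];\ wi\in\hat Q\}$. Iteration of (1.1) gives
$$
\partial_i(ux)=(\partial_iu)\,x+a(u,i)\,u\,\partial_ix. \tag{2.1}
$$
Apply $\partial_j$ to $ue_i$ by (2.1), and to $e_iu$ by (1.1). In the commutator the two terms containing $\delta_{ij}$ cancel, and
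$$
\partial_j[u,e_i]=(\partial_ju)\,e_i-q_{ji}\,a(u,i)\,e_i\,\partial_ju. \tag{2.2}
$$

*2.1.2. Iterated commutators.* Define $X^j=e_j$ and $X^{wi}=[X^w,e_i]$. Since $n\ge2$, we have $\hat X^j\subset\mathbf C\hat A_Q$. By (2.2) and induction on the length of $w$,
$$
\partial_iX^{jw}=0,\qquad i\neq j. \tag{2.3}
$$

*2.2. Orbits.*

*2.2.1. Singular orbits.* Let $\tau$ move the last letter of a word to the front. Define functions $a$ on $\hat Q$ and $b_j$ on $\hat Q_j$ by
$$
a(wi)=a(e_w,i),\qquad b_j(vi)=q_{ji}\,q_{ij}\,a(e_v,i).
$$
An orbit of $\tau$ in $\hat Q$ is *singular* if the product of the values of $a$ over it is $1$. An orbit in $\hat Q_j$ is singular if the same holds for $b_j$. This is the cocycle condition of [F]. The numbers of singular orbits in $\hat Q$ and $\hat Q_j$ are denoted $\chi$ and $\chi_j$.

*2.2.2. Rotation operators.* Define $T$ on $\mathcal B_Q$ and $T_j$ on $\mathcal B_{Q_j}$ by
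$$
Te_w=a(w)\,e_{\tau w},\qquad T_je_v=b_j(v)\,e_{\tau v}.
$$
Then $(1-T)(ue_i)=[u,e_i]$, so the image of $1-T$ is $\mathbf C\hat A_Q$.

A polynomial $\sum c(w)e_w$ is fixed by $T$ if and only if $c(\tau w)=a(w)c(w)$ for all $w$. These equations have a one-dimensional space of solutions on a singular orbit, and only the zero solution on any other. The same applies to $T_j$. Hence
$$
\dim\ker(1-T)=\chi,\qquad \dim\ker(1-T_j)=\chi_j. \tag{2.4}
$$

## 3. Classification of the constants.

The stipulation (S) is assumed throughout this section.

*3.1. Expansion in iterated commutators.*

**3.1.1. Theorem.** *Every $C\in\mathcal K_Q$ satisfies (1.2), for each $j$.*

*Proof.* Adjoin a generator $e_0$, a twin of $e_j$, with $q_{i0}=q_{ij}$ for $i=1,\dots,k$. The operators $\partial_1,\dots,\partial_k$ extend by (1.1), and the formulas of 2.1 remain valid. In what follows $v,w$ are words in $1,\dots,k$, possibly empty.

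The element $e_j+e_0$ obeys the same rule (1.1) as $e_j$. So the substitution $e_j\mapsto e_j+e_0$ commutes with $\partial_1,\dots,\partial_k$. Make this substitution in $C$, and let $C'$ be the part that is linear in $e_0$. These operators preserve the degree in $e_0$, so they kill $C'$.

We have
$$
e_vX^{0w}=e_ve_0e_w+(\text{monomials with fewer letters to the right of }e_0).
$$
By triangularity, the $e_vX^{0w}$ form a basis for the polynomials linear in $e_0$. Thus there is a unique expansion
$$
C'=\sum_w u_w\,X^{0w},\qquad u_w\in\mathcal B. \tag{3.1}
$$
By homogeneity $u_w\in\mathcal B_{Q'}$, where $Q'$ is what remains of $Q_j$ after the letters of $w$ are removed. By (2.1) and (2.3),
$$
0=\partial_iC'=\sum_w(\partial_iu_w)\,X^{0w},\qquad i=1,\dots,k,
$$
so $\partial_iu_w=0$ for all $i$ and $w$. By (S), $u_w=0$ unless $Q'$ is empty, that is, unless $w\in\hat Q_j$. In that case $u_w$ is a scalar, and comparison of the coefficients of $e_0e_w$ in (3.1) gives $u_w=C(jw)$.

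Now put $e_0=e_j$ in (3.1). Then $C'$ becomes $n_jC$ and $X^{0w}$ becomes $X^{jw}$, which gives (1.2). ∎

*3.1.2. Corollary.* *For every $j$, $\mathcal K_Q\subset\mathbf C\hat X^j\subset\mathbf C\hat A_Q$. If $i\ne j$, then $\mathcal K_Q=\mathbf C\hat X^i\cap\mathbf C\hat X^j$.*

*Proof.* Divide (1.2) by $n_j$. Conversely, by (2.3), an element of the intersection is killed by every $\partial_l$, since $l$ differs from at least one of $i,j$. ∎

*3.2. Counting the constants.*

**3.2.1. Theorem.** $\dim\mathcal K_Q=\sum_j\chi_j-\chi$.

*Proof.* Define two maps $\partial,\partial':\mathcal B_Q\to\bigoplus_j\mathcal B_{Q_j}$ by
$$
\partial x=(\partial_jx)_j,\qquad \partial'(ue_i)=\bigl((\partial_ju)\,e_i\bigr)_j\quad(u\in\mathcal B_{Q_i}),
$$
and let $U=\bigoplus_jT_j$. Every monomial $e_v$ in $\partial_ju$ has $a(u,i)=q_{ij}\,a(e_v,i)$. So (2.2) says exactly that
$$
\partial\,(1-T)=(1-U)\,\partial'. \tag{3.2}
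$$

If $\partial'(\sum_i u_ie_i)=0$, then each $u_i$ is a constant in $\mathcal B_{Q_i}$, hence zero. Thus $\partial'$ is injective. It is bijective, because $\mathcal B_Q=\bigoplus_je_j\mathcal B_{Q_j}$ has the same dimension as the target. By (2.4), the kernel $Z$ of the map (3.2) therefore has dimension $\sum_j\chi_j$.

By 3.1.2, $\mathcal K_Q=\ker\partial$ lies in the image of $1-T$. Hence $1-T$ maps $Z$ onto $\mathcal K_Q$. The kernel of this surjection is $\ker(1-T)$, of dimension $\chi$. ∎

*3.2.2. Remark.* The proof also constructs the constants. They are the polynomials $(1-T)\,\partial'^{-1}f$, where $f$ runs through the fixed vectors of $U$.

## 4. Constants of lower degree.

Consider the following condition, apparently weaker than (S).

> **(S′)** *None of the spaces $\mathcal B_{Q_1},\dots,\mathcal B_{Q_k}$ contains a constant.*

*4.1. Proposition.* *If $k\ge2$, then (S′) implies (S).*

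*Proof.* Suppose (S) fails. Let $Q'$ be a proper subset of $Q$, as large as possible, such that $\mathcal B_{Q'}$ contains a constant $u\ne0$. By (S′), $Q'$ has at most $n-2$ elements.

Choose $i$ in $Q-Q'$ so that $Q'$ contains a letter other than $i$. (If $Q'$ is a power of one letter, take any other letter. Otherwise any choice will do.) By (2.2), $[u,e_i]$ is a constant.

Let $e_w$ be a monomial of $u$ that begins with the greatest number $m$ of factors $e_i$. Every monomial of $u$ contains another generator, so no monomial of $ue_i$ begins with $e_i^{m+1}$. The term $e_ie_w$ therefore survives in $[u,e_i]$. This non-zero constant contradicts the maximality of $Q'$. ∎

*4.2. One generator.* Let $Q=1^n$ and $q=q_{11}$. Then $\partial_1e_1^m=(1+q+\dots+q^{m-1})\,e_1^{m-1}$, so $e_1^n$ is a constant if and only if $q^n=1$ and $q\ne1$. The operators $T$ and $T_1$ are multiplication by $q^{n-1}$ and $q^n$. Under (S′), $q^{n-1}=1$ only if $q=1$. It follows that (1.3) and the inclusion $\mathcal K_Q\subset\mathbf C\hat A_Q$ hold under (S′) alone.

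The inclusion in $\mathbf C\hat X^1$ does require (S). Take $n=6$ and let $q$ be a primitive cube root of unity. Then (S′) holds and $\hat A_{Q_1}$ spans $\mathcal B_{Q_1}$, as stipulated in 2.2.3 of [F]. Yet $e_1^6$ is a constant, while
$$
X^{111111}=\prod_{p=1}^5(1-q^p)\,e_1^6=0 .
$$
For $k=1$, Theorem 3.2.4 of [F] must therefore be read with the stipulation of that paper's introduction, as we have done.

*4.3. No stipulation.* In the proof of 3.1.1, (S) serves only to discard the $u_w$ of positive degree, and these are constants in any case. So for arbitrary parameters, (1.2) holds modulo the right ideal generated by the constants of lower degree. We make no claim about dimensions in that situation.

## Appendix. Examples.

The stipulation (S) is assumed. Let $\sigma=q_{12}q_{21}$.

**No short orbits.** For any word $i_1\dots i_n\in\hat Q$ put $\pi=\prod_{r\ne s}q_{i_ri_s}$. In a full rotation each letter moves once, so $T^n=\pi$ and $T_j^{\,n-1}=\pi$. If $\pi\ne1$, no orbit is singular and there are no constants. If $\pi=1$, every orbit of full length is singular. If moreover all orbits have full length, then
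$$
\dim\mathcal K_Q=\frac{\sum_j|\hat Q_j|}{n-1}-\frac{|\hat Q|}{n}=\frac{(n-2)!}{n_1!\cdots n_k!}.
$$
For $Q=12\dots n$ this is the value $(n-2)!$ of [FG] and [Kh2].

**$Q=112$, with $q_{11}\sigma=1$.** Here $\chi=\chi_1=\chi_2=1$. The constants are the multiples of the Serre relation
$$
C=X^{211}=e_2e_1^2-q_{12}(1+q_{11})\,e_1e_2e_1+q_{11}q_{12}^2\,e_1^2e_2 .
$$
Eq. (1.2) with $j=1$ rewrites it as
$$
2C=q_{11}q_{12}^2\,X^{112}-q_{12}(1+q_{11})\,X^{121}.
$$

**$Q=1122$.** Put $\rho=q_{11}q_{22}\sigma^2$. The orbit of $1122$ and the single orbits in $\hat Q_1$ and $\hat Q_2$ are singular when $\rho^2=1$. The short orbit of $1212$ is singular when $\rho=1$. So the dimension is $1$ if $\rho=-1$, and $0$ otherwise.
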